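\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}

\title{A short proof that normal contractive projections preserve type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the type I and the semifinite $JBW^*$-triples by the weak* density of two subspaces, modelled on the trace class and the compact operators. Normal contractive projections respect both subspaces. This gives a short proof of the theorem of Chu--Neal--Russo and Bunce--Peralta that such projections preserve type I and semifiniteness.
\end{abstract}

\begin{center}
{\bf Introduction}
\end{center}

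The range of a contractive projection on an operator algebra need not be an algebra, but it always carries a Jordan triple product which makes it a $JB^*$-triple. The same is true of contractive projections on any $JB^*$-triple \cite{FR85,K,St}. Those $JB^*$-triples which have a predual, the $JBW^*$-triples, split into summands of types I, II and III, as von Neumann algebras do. One can therefore ask whether a normal contractive projection can raise the type.

For projections of a von Neumann algebra onto a subalgebra, Sakai \cite{Sa} and Tomiyama \cite{To} showed that it cannot. The general result is due to Chu, Neal and Russo \cite{CNR} and, independently, to Bunce and Peralta \cite{BP}: \emph{if $P$ is a normal contractive projection on a $JBW^*$-triple $Z$ which is of type I, or semifinite, then $P(Z)$ has the same property.} The purpose of this paper is to give a simpler proof.

The difficulty is that $P(Z)$ need not be a subtriple, and that neither $Z$ nor $P(Z)$ has an order. In \cite{CNR} the problem is moved, by means of support tripotents and joint Peirce decompositions, to a projection of a Peirce 2-space onto a Jordan subalgebra. One must then show that Peirce 2-spaces inherit type, and prove a Jordan version of Tomiyama's theorem. This involves enveloping von Neumann algebras, extension of traces and a Radon--Nikodym theorem. The exceptional summands are treated afterwards with the Dunford--Pettis property.\footnote{Our comparison of proofs is with \cite{CNR}, numbered as in its arXiv version. The full text of \cite{BP} was not available to us.}

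None of these steps occurs below, and Tomiyama's theorem is not assumed. We describe type in terms of the norm, the weak* topology and the maps $Q(a)x=\{a,x,a\}$. Since $P$ intertwines these maps, the description passes from $Z$ to $P(Z)$ at once. Verifying it takes the parallelogram law and some elementary operator theory, together with three standard theorems from the 1980s.

Section~\ref{s1} explains the idea and states those three theorems. Section~\ref{s2} introduces subspaces $\cS(Z)\subset\cK(Z)$ and shows that normal contractive projections respect them. They are examined for von Neumann algebras in Section~\ref{s3} and for continuous triples in Section~\ref{s4}. Section~\ref{s5} contains the characterization of type, Theorem~\ref{char}, and the main result, Theorem~\ref{main}.

\section{Motivation and Background}\label{s1}

Sakai's argument for conditional expectations rests on the fact that, for a finite projection $e$, the map $x\mapsto x^*e$ is strongly continuous on bounded sets. It is adapted to Jordan algebras in \cite[Proposition 2.5]{CNR}. Our space $\cK(Z)$ is a way of expressing this idea without an involution or an order, and Lemma~\ref{trace} is a variant of Sakai's fact. The plan of replacing a structural property by one that visibly passes to $P(Z)$ also has a precedent. It is used in \cite[Section 5]{CNR} for atomic triples and for triples of type I$_{fin}$, through the Radon--Nikodym and Dunford--Pettis properties of the predual.

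The model for our definitions is $B(\ell^2)$, with matrix units $e_{ij}$ $(i,j\ge0)$ and $Q(a)x=ax^*a$. For $x=(x_{ij})$ and $n\ge1$,
\[
Q(e_{0n}+e_{n0})\,Q(e_{nn})\,x=x_{nn}e_{00}.
\]
Thus one quadratic map cuts out a diagonal entry, and a second moves it to a fixed position. The resulting sequence is summable if $x$ is of trace class, and tends to zero if $x$ is compact. We shall use these two properties as definitions.

We now fix terminology, referring to \cite{Chu} for the basic theory. A \emph{$JB^*$-triple} is a complex Banach space $Z$ with a continuous product $\{x,y,z\}$, bilinear and symmetric in $x,z$ and conjugate linear in $y$, subject to the following conditions on the operators $a\,\square\, b=\{a,b,\cdot\}$. First,
\[
[a\,\square\, b,\;x\,\square\, y]=\{a,b,x\}\,\square\, y-x\,\square\,\{b,a,y\}.
\]
Second, $a\,\square\, a$ is hermitian, with non-negative spectrum and norm $\|a\|^2$. We put $Q(a)x=\{a,x,a\}$. One has $\|Q(a)\|\le\|a\|^2$ \cite[Corollary 3]{FR86}. For Hilbert space operators the product is $\frac12(xy^*z+zy^*x)$, so that
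\begin{equation}\label{op}
Q(s)Q(q)x=sq^*xq^*s.
\end{equation}

A \emph{$JBW^*$-triple} is a $JB^*$-triple with a predual. The predual is unique and the product is separately weak* continuous. Surjective linear isometries between $JBW^*$-triples preserve the product and the weak* topology, and we identify isometric triples. A \emph{$JW^*$-triple} is a $JBW^*$-triple isometric to a subtriple of some $B(H)$. \emph{Normal} means weak* continuous, and all direct sums are $\ell^\infty$-sums.

\begin{quoted}[Kaup \cite{K}; see also \cite{FR85,St}]\label{A}
Let $P$ be a contractive projection on a $JB^*$-triple $Z$. With the norm of $Z$ and the product $P\{x,y,z\}$, the range $P(Z)$ is a $JB^*$-triple, and
\[
P\{a,x,a\}=P\{a,Px,a\}\qquad(a\in P(Z),\ x\in Z).
\]
\end{quoted}

If $Z$ is a $JBW^*$-triple and $P$ is normal, then $P(Z)=\ker(I-P)$ is weak* closed. It is therefore a $JBW^*$-triple, with the relative weak* topology.

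An element $e$ with $\{e,e,e\}=e$ is a \emph{tripotent}. It is \emph{abelian} if its Peirce 2-space $Z_2(e)=Q(e)^2Z$ is associative for the product $\{x,e,y\}$. A $JBW^*$-triple is of \emph{type I} if its abelian tripotents span a weak* dense subspace, and \emph{continuous} if it has no nonzero abelian tripotent. This form of the definition of type I, taken from \cite[Section 2]{KPP}, is equivalent by \cite{H1,H2} to the one in \cite{CNR}. A von Neumann algebra is continuous if it has no nonzero abelian projection.

\begin{quoted}[Horn \cite{H1}; Horn--Neher {\cite[(1.20)]{HN}}]\label{B}
Every $JBW^*$-triple is the direct sum of a type I triple and a continuous triple. Every continuous $JBW^*$-triple has the form
\[
pM\oplus H(N,\alpha),\qquad H(N,\alpha)=\{x\in N:\alpha(x)=x\},
\]
where $M,N$ are continuous von Neumann algebras, $p\in M$ is a projection, and $\alpha$ is a linear $*$-antiautomorphism of $N$ with $\alpha^2=\mathrm{id}$.
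\end{quoted}

A triple of this form is of \emph{type II}, or of \emph{type III}, if $M$ and $N$ can both be taken of that type; zero summands are allowed. Since $\alpha$ preserves the type II and type III parts of $N$, every $JBW^*$-triple splits as $Z_I\oplus Z_{II}\oplus Z_{III}$. It is \emph{semifinite} if $Z_{III}=0$.

The \emph{Cartan factors} of types 1, 2 and 3 are, respectively, the spaces $B(H,K)$ and the spaces of antisymmetric and of symmetric operators in $B(H)$. Those of type 4, the spin factors, are Hilbert spaces with a conjugation, renormed by
\[
\|x\|^2=\langle x,x\rangle+\bigl(\langle x,x\rangle^2-|\langle x,\bar x\rangle|^2\bigr)^{1/2}.
\]
Types 5 and 6 are two finite-dimensional triples. We need two facts which can be read from this list.

\begin{itemize}
\item[(C1)] In types 1--3, an abelian tripotent is a partial isometry of rank at most two. Indeed, the Peirce 2-space of a tripotent of rank $d$, finite or infinite, is the triple of all, all antisymmetric, or all symmetric operators on a $d$-dimensional Hilbert space. It is associative only if $d\le2$.
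\item[(C2)] There is an absolute constant $\kappa\ge\sqrt2$ such that each factor of type 4--6 has a Hilbert space norm $|\cdot|$ with $\|x\|\le|x|\le\kappa\|x\|$.
\end{itemize}

\begin{quoted}[Friedman--Russo \cite{FR86}]\label{C}
Every $JB^*$-triple $Z$ has a family of triple homomorphisms $\pi$, each with weak* dense range in a Cartan factor, such that $\|z\|=\sup_\pi\|\pi(z)\|$ for all $z\in Z$.
\end{quoted}

This is the Gelfand--Naimark theorem for $JB^*$-triples. The maps $\pi$ are the coordinates of the embedding of $Z$ in the atomic part of $Z^{**}$.

\section{Contractive projections and test sequences}\label{s2}

Let $Z$ be a $JBW^*$-triple. A \emph{test sequence} on $Z$ is a sequence of linear operators
\[
T_n=Q(s_n)Q(q_n)\qquad(n\ge1),
\]
where $s_n,q_n\in Z$ satisfy
\begin{equation}\label{test}
\|s_n\|\le1,\qquad\|\pm q_1\pm\dots\pm q_n\|\le1
\end{equation}
for all $n$ and all choices of signs. In particular $\|q_n\|\le1$. Define
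\begin{align*}
\cS(Z)&=\Bigl\{x\in Z:\ \sup\Bigl\|\sum_{n=1}^kT_nx\Bigr\|<\infty\Bigr\},\\
\cK(Z)&=\bigl\{x\in Z:\ T_nx\to0\text{ weak* for every test sequence }(T_n)\bigr\},
\end{align*}
the supremum being taken over all test sequences and all $k$. Both are linear subspaces, and both are preserved by surjective linear isometries.

\begin{lemma}\label{basic}
Let $Z$ be a $JBW^*$-triple.
\begin{itemize}
\item[(i)] $\cS(Z)\subset\cK(Z)$.
\item[(ii)] If $Y$ is a direct summand of $Z$, then $\cK(Y)\subset\cK(Z)$.
\item[(iii)] If $(q_n)$ satisfies \eqref{test} and $L$ is a bounded real-linear map of $Z$ into a Hilbert space, then $\sum_n\|Lq_n\|^2\le\|L\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Multiplying $s_n$ by a scalar $\mu_n$ of modulus one multiplies $T_n$ by $\mu_n^2$. Hence $\sum_n|\varphi(T_nx)|<\infty$ for $x\in\cS(Z)$ and $\varphi\in Z_*$.

(ii) The $Y$-components of $s_n$ and $q_n$ define a test sequence on $Y$, which is the restriction of $(T_n)$.

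(iii) By the parallelogram law, $\sum_{n\le k}\|Lq_n\|^2$ is the average of the numbers $\|L(\pm q_1\pm\dots\pm q_k)\|^2$.
\end{proof}

\begin{proposition}\label{transfer}
Let $P$ be a normal contractive projection on a $JBW^*$-triple $Z$, with range $W$. Then
\[
P(\cS(Z))\subset\cS(W),\qquad P(\cK(Z))\subset\cK(W).
\]
In particular, if $\cS(Z)$ or $\cK(Z)$ is weak* dense in $Z$, then the corresponding subspace of $W$ is weak* dense in $W$.
\end{proposition}

\begin{proof}
Write $Q_W$ for the quadratic maps of $W$. Theorem~\ref{A} says that $Q_W(a)P=PQ(a)$ for $a\in W$. Let $T_n'=Q_W(s_n)Q_W(q_n)$ be a test sequence on $W$. Since \eqref{test} involves only the norm, $T_n=Q(s_n)Q(q_n)$ is a test sequence on $Z$, and
\[
T_n'Px=PT_nx\qquad(x\in Z).
\]
All the assertions follow, because $P$ is contractive and weak* continuous.
\end{proof}

\section{Test sequences on von Neumann algebras}\label{s3}

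The facts about traces and projections used here can be found in \cite[Chapter V]{Tak}.

\begin{lemma}\label{trace}
If $M$ is a semifinite von Neumann algebra, then $\cK(M)$ is weak* dense in $M$.
\end{lemma}

\begin{proof}
Let $\tau$ be a faithful normal semifinite trace and put $\|x\|_2=\tau(x^*x)^{1/2}$. The elements $x\in M$ with $\|x\|_2<\infty$ are weak* dense, so it suffices to show that each of them lies in $\cK(M)$. For any test sequence, \eqref{op} and Lemma~\ref{basic}(iii), applied to $Lz=z^*x\in L^2(M,\tau)$, give
\[
\|T_nx\|_2\le\|q_n^*x\|_2\longrightarrow0.
\]
Hence $\tau(y\,T_nx)\to0$ for $y\in M\cap L^1(M,\tau)$. The functionals $\tau(y\,\cdot)$ are norm dense in $M_*$ and $\|T_nx\|\le\|x\|$, so $T_nx\to0$ weak*.
\end{proof}

\begin{lemma}\label{corner}
Let $e,f$ be projections in a von Neumann algebra $M$. If $M$ is continuous, then $\cS(eMf)=0$. If $M$ is of type III, then $\cK(eMf)=0$.
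\end{lemma}

\begin{proof}
Let $0\ne b\in eMf$ have polar decomposition $b=v|b|$. Put $\lambda=\|b\|/2$, and let $g$ be the spectral projection of $|b|$ for $[\lambda,\infty)$. Then $v\in eMf$, $0\ne g\le v^*v\le f$ and $|b|\ge\lambda g$.

Let $g_0,g_1,\dots$ be a finite or infinite sequence of nonzero, mutually orthogonal, equivalent subprojections of $g$. For $n\ge1$ choose $w_n\in M$ with $w_n^*w_n=g_0$ and $w_nw_n^*=g_n$, and put $\sigma_n=w_n+w_n^*$. Then $\sigma_n\in gMg$, $\|\sigma_n\|=1$ and $\sigma_ng_n\sigma_n=g_0$. The elements
\[
q_n=vg_n,\qquad s_n=v\sigma_n,
\]
continued by zeros if the sequence is finite, define a test sequence on $eMf$. For each of the projections $g_n$ with $n\ge1$, formula \eqref{op} gives
\begin{equation}\label{lower}
v^*T_nb=\sigma_ng_n|b|g_n\sigma_n\ge\lambda g_0.
\end{equation}

If $M$ is continuous, repeated halving of $g$ provides $g_0,\dots,g_k$ for any $k$. Then $\|\sum_{n\le k}T_nb\|\ge k\lambda$ by \eqref{lower}, so $b\notin\cS(eMf)$.

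If $M$ is of type III, then $g$ is infinite, so the sequence $(g_n)$ can be taken infinite. Choose a normal state $\varphi$ with $\varphi(g_0)=1$. By \eqref{lower}, $\varphi(v^*T_nb)\ge\lambda$ for all $n$, so $b\notin\cK(eMf)$.
\end{proof}

\section{Test sequences on continuous $JW^*$-triples}\label{s4}

The next lemma reduces $H(N,\alpha)$ to the triples of Lemma~\ref{corner}. It allows us to do without comparison theory in Jordan algebras.

\begin{lemma}\label{herm}
Let $N$ and $\alpha$ be as in Theorem~\ref{B}, and let $0\ne b\in H(N,\alpha)$. There is a normal contractive projection $R$ on $H(N,\alpha)$ such that $Rb\ne0$ and the range of $R$ is isometric to $eNf$ for some projections $e,f\in N$.
\end{lemma}

\begin{proof}
We claim that $(1-\alpha(f))bf\ne0$ for some projection $f\in N$. Otherwise $bf=\alpha(f)bf$ for every projection $f$. Applying $\alpha$ gives $\alpha(f)b=\alpha(f)bf$, and hence $bf=\alpha(f)b$. As the projections span a norm dense subspace, $bx=\alpha(x)b$ for all $x\in N$. Therefore
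\[
bxy=\alpha(y)\alpha(x)b=\alpha(y)bx=byx\qquad(x,y\in N).
\]
The support $g$ of $|b|$ then satisfies $g(xy-yx)=0$ for all $x,y$. So $gNg$ is commutative, which is impossible since $g\ne0$ and $N$ is continuous.

Take $f$ as in the claim and put $e=1-\alpha(f)$. Then $\alpha$ maps $eNf$ onto $(1-e)N(1-f)$. Consequently $j(y)=y+\alpha(y)$ is a normal isometry of $eNf$ into $H(N,\alpha)$, and $e\,j(y)f=y$. The map $Rx=j(exf)$ has the required properties.
\end{proof}

\begin{proposition}\label{cont}
Let $Z$ be a continuous $JBW^*$-triple.
\begin{itemize}
\item[(i)] $\cS(Z)=0$.
\item[(ii)] If $Z$ is of type III, then $\cK(Z)=0$.
\item[(iii)] If $Z$ is of type II, then $\cK(Z)$ is weak* dense in $Z$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $Z=pM\oplus H(N,\alpha)$ as in Theorem~\ref{B}, with $M,N$ of type III in (ii) and of type II in (iii).

Let $0\ne b\in Z$. Project onto a summand in which $b$ has a nonzero component. If this summand is $H(N,\alpha)$, follow with the projection of Lemma~\ref{herm}. We obtain a normal contractive projection on $Z$ which does not annihilate $b$, and whose range is isometric to $pM=pM1$ or to some $eNf$. Now (i) and (ii) follow from Proposition~\ref{transfer} and Lemma~\ref{corner}.

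The two summands are the ranges of the normal contractive projections $x\mapsto px$ on $M$ and $x\mapsto\frac12(x+\alpha(x))$ on $N$. So (iii) follows from Lemma~\ref{trace}, Proposition~\ref{transfer} and Lemma~\ref{basic}(ii).
\end{proof}

\section{Contractive projections on $JBW^*$-triples}\label{s5}

It remains to consider the type I summand.

\begin{proposition}\label{abelian}
Every abelian tripotent $e$ of a $JBW^*$-triple $Z$ lies in $\cS(Z)$.
\end{proposition}

\begin{proof}
Let $T_n=Q(s_n)Q(q_n)$ be a test sequence and let $\pi:Z\to C$ be one of the homomorphisms of Theorem~\ref{C}. Put $u=\pi(e)$ and $a_n=\pi(q_n)$. By separate weak* continuity of the product, the associative algebra $\pi(Z_2(e))=Q(u)^2\pi(Z)$ is weak* dense in $C_2(u)$, and $C_2(u)$ is associative. Thus $u$ is abelian. We show that
\begin{equation}\label{bound}
\sum_n\|Q(a_n)u\|\le\kappa^2.
\end{equation}

If $C$ is of type 4, 5 or 6, then $\|Q(a_n)u\|\le\|a_n\|^2\le|a_n|^2$. In this case \eqref{bound} follows from (C2) and Lemma~\ref{basic}(iii), applied to $\pi:Z\to(C,|\cdot|)$.

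Otherwise, by (C1), $u$ is a sum of at most two operators $\theta=\langle\,\cdot\,,\eta\rangle\xi$ with $\xi,\eta$ unit vectors. For each of these,
\[
\sum_n\|a_n\theta^*a_n\|=\sum_n\|a_n\eta\|\,\|a_n^*\xi\|\le1,
\]
by the Cauchy--Schwarz inequality and Lemma~\ref{basic}(iii), applied to $z\mapsto\pi(z)\eta$ and $z\mapsto\pi(z)^*\xi$. Since $2\le\kappa^2$, we again have \eqref{bound}.

Finally, $\|\pi(T_ne)\|\le\|Q(a_n)u\|$. Summing, and taking the supremum over $\pi$, we obtain $\|\sum_{n\le k}T_ne\|\le\kappa^2$ for all $k$.
\end{proof}

\begin{theorem}\label{char}
A $JBW^*$-triple $Z$ is of type I if and only if $\cS(Z)$ is weak* dense in $Z$. It is semifinite if and only if $\cK(Z)$ is weak* dense in $Z$.
\end{theorem}

\begin{proof}
If $Z$ is of type I, then $\cS(Z)$ is dense by Proposition~\ref{abelian}. If $Z=Z_I\oplus Z_{II}$, then $\cK(Z)$ contains $\cS(Z_I)+\cK(Z_{II})$ by Lemma~\ref{basic}, and this is dense by Propositions~\ref{abelian} and~\ref{cont}(iii).

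Conversely, suppose that $\cS(Z)$ is dense, and let $Y$ be the continuous summand of $Z$. Proposition~\ref{transfer}, applied to the projection onto $Y$, shows that $\cS(Y)$ is dense in $Y$. So $Y=0$ by Proposition~\ref{cont}(i). In the same way, if $\cK(Z)$ is dense, then $Z_{III}=0$ by Proposition~\ref{cont}(ii).
\end{proof}

\begin{theorem}[\cite{BP,CNR}]\label{main}
The range of a normal contractive projection $P$ on a $JBW^*$-triple $Z$ is of type I whenever $Z$ is of type I, and semifinite whenever $Z$ is semifinite.
\end{theorem}

\begin{proof}
By Proposition~\ref{transfer}, both density conditions of Theorem~\ref{char} pass from $Z$ to $P(Z)$.
\end{proof}

\noindent{\bf Remark.} Each direct summand of $P(Z)$ is again the range of a normal contractive projection on $Z$, so no summand has type greater than that of $Z$. Theorem~\ref{main} is the conjunction of Theorems 5.2 and 5.3 of \cite{CNR}. It also contains their versions for $JW^*$-triples, Theorems 4.2 and 4.4 there, since $P(Z)$ is a $JW^*$-triple whenever $Z$ is one \cite{FR85}. The fact that Peirce 2-spaces inherit type I and semifiniteness, which is a step in the earlier proof, is now the special case $P=Q(e)^2$.

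\end{document}
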